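\documentclass[12pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\UU}{\mathrm{U}}
\newcommand{\Ls}{L_{\mathrm s}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\LC}{\mathcal{L}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\bTh}{\boldsymbol{\Theta}}
\newcommand{\Arg}{\operatorname{Arg}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\sgn}{\operatorname{sgn}}
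\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title[A short proof of the Filonov--Safarov theorem]
{A short proof of the Filonov--Safarov theorem\\ on self-commutators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

Suppose that two bounded self-adjoint operators $X$ and $Y$ commute up
to a small error. Must they be close to a pair which commutes exactly?
For $A:=X+iY$ we have $[A^*,A]=2i[X,Y]$, so one is asking whether an
operator with a small self-commutator is near a normal one. There are
two classical answers, for two meanings of the word ``small''. The
first was given by Brown, Douglas and Fillmore \cite{BDF}, the second
by Lin \cite{L3}.

\begin{theorem}\label{thm:bdf}
Let $A$ be a bounded operator on a separable Hilbert space with compact
self-commutator. If $A-\lambda I$ has index zero whenever it is
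Fredholm, then $A$ is a compact perturbation of a normal operator.
\end{theorem}

\begin{theorem}\label{thm:lin}
For every $\eps>0$ there is $\eta>0$ such that each square matrix $A$,
of any size, with $\|A\|\leq1$ and $\|[A^*,A]\|\leq\eta$ lies within
$\eps$ of a normal matrix.
\end{theorem}

Filonov and Safarov derived both results from a single theorem about
$C^*$-algebras of real rank zero \cite[Theorem 2.12]{FS}. Under an
index-type condition, it splits a contraction $A$ into a normal
operator, an operator of norm at most $\eps$, and a self-adjoint
element of the ideal generated by $[A^*,A]$ whose size in that ideal is
controlled by $\eps$ alone. In this note we prove their theorem in full
(Theorem \ref{thm:main}), using only the spectral theorem and basic
facts about $C^*$-algebras.

The difficult part of \cite{FS} is the approximation of a normal
operator by normal operators with finite spectra. It follows the method
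of Friis and R{\o}rdam \cite{FR1,FR2}; see also \cite{L2}. One removes
discs from the spectrum, cuts the remaining arcs, and checks after each
move that the new operator still satisfies the index condition.
Kachkovskiy and Safarov \cite{KS} made this procedure quantitative and
obtained the sharp estimate in the operator norm.

We replace the whole procedure with a formula. As $t$ runs along the
real axis, the argument of $z-t$ changes by $\pi\sgn(\im z)$. Divide
the axis into short steps by points $t_k$ and substitute a normal
operator $A=X+iY$ for $z$. The change of argument over one step becomes
a logarithm of $U_k^*U_{k+1}$, where $U_k$ is a unitary polar factor of
$A-t_kI$. However the polar factors and the logarithms are chosen, the
sum of these changes is $\pi$ times a self-adjoint unitary which
extends $\sgn Y$ and almost commutes with $X$. This is Lemma
\ref{lem:line}, which to our knowledge is new. The rest of the proof is
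a passage to a sequence algebra, in the manner of \cite{L3,FR1,FS}.
Further attributions are collected in Appendix \ref{A}.

\section{Notation and auxiliary results}\label{S1}

\subsection{Notation and definitions}
For a unital $C^*$-algebra $L$, whose elements we call operators,
\begin{itemize}
\item $\sigma(A)$ is the spectrum of $A\in L$, and $|A|:=(A^*A)^{1/2}$;
\item $\Ls$ is the set of self-adjoint operators;
\item $\GL_0(L)$ is the identity component of the group of invertible
operators;
\item $\UU_0(L)$ is the group of unitaries joined to $I$ by a path of
unitaries;
\item $M_K$, where $K\in L$, is the convex hull of
$\{BKC:B,C\in L,\ \|B\|,\|C\|\leq1\}$.
\end{itemize}
Clearly, $-I\in\UU_0(L)$. If $B\in\GL_0(L)$ then $B|B|^{-1}\in\UU_0(L)$,
as one sees by applying the same normalization to a path from $I$ to
$B$. The convex set $M_K$ contains $0$, so $tM_K$ increases with
$t\geq0$. If $K=K^*$ then $M_K$ is closed under taking adjoints, and
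hence under taking real parts.

The algebra $L$ has \emph{real rank zero} if the invertible
self-adjoint operators are dense in $\Ls$ \cite{BP}. The index-type
condition on $A\in L$ is
\begin{enumerate}
\item[{\bf(C)}] $A-\lambda I$ lies in the closure of $\GL_0(L)$ for
every $\lambda\in\C$.
\end{enumerate}

\subsection{Auxiliary lemmas}
The three lemmas below are known. The first is due to Lin \cite{L1},
and the argument we give for it is that of \cite[Lemma 1.8]{FS}.

\begin{lemma}\label{lem:log}
If $L$ has real rank zero then every $U\in\UU_0(L)$ is a limit of
operators $e^{i\Theta}$ with $\Theta\in\Ls$ and $\|\Theta\|\leq\pi$.
\end{lemma}

\begin{proof}
Let $\CC$ be the set of unitaries whose spectra do not contain $-1$.
These are exactly the Cayley transforms
$c(Z):=(I+iZ)(I-iZ)^{-1}=e^{2i\arctan Z}$ with $Z\in\Ls$. The identity
$$
(I-iZ)\bigl(c(Z)c(Z')+I\bigr)(I-iZ')=2(I-ZZ')
$$
shows that $c(Z)c(Z')\in\CC$ if $Z$ and $Z^{-1}-Z'$ are invertible. In
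real rank zero this can be arranged by arbitrarily small perturbations,
first of $Z$ and then of $Z'$. Hence $\overline\CC$ is closed under
multiplication. Subdividing a path from $I$ to $U$, we write $U$ as a
product of unitaries close to $I$. They belong to $\CC$, so
$U\in\overline\CC$.
\end{proof}

Put $d(t):=\dist(t,\Z)$. This function is continuous and
$0\leq d\leq\frac12$.

\begin{lemma}\label{lem:round}
If $L$ has real rank zero then the operators $Z\in\Ls$ for which there
exists $N\in\Ls$ with $\sigma(N)\subset\Z$ and $|Z-N|=d(Z)$ are dense
in $\Ls$.
\end{lemma}

\begin{proof}
For each real $s$ the set $\{Z\in\Ls:s\notin\sigma(Z)\}$ is open and
dense in $\Ls$. A bounded interval contains finitely many points of
$\Z+\frac12$, so the operators $Z$ whose spectra avoid $\Z+\frac12$ are
dense as well. The nearest integer function is continuous on the
spectrum of such a $Z$, and we apply it to $Z$ to obtain $N$.
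\end{proof}

For $N\in\Ls$ and $B\in L$, define
$$
E_N(B):=\frac1{2\pi}\int_{-\pi}^{\pi}e^{isN}Be^{-isN}\,ds .
$$
The map $E_N$ is a contraction which preserves self-adjointness and
fixes $N$. Its definition is compatible with unital $*$-homomorphisms.

\begin{lemma}\label{lem:average}
We have $\|B-E_N(B)\|\leq\frac\pi2\|[N,B]\|$. If $\sigma(N)\subset\Z$
then $E_N(B)$ commutes with $N$.
\end{lemma}

\begin{proof}
The derivative of $e^{isN}Be^{-isN}$ in $s$ has norm $\|[N,B]\|$, and
the mean of $|s|$ over $[-\pi,\pi]$ is $\frac\pi2$. If
$\sigma(N)\subset\Z$ then $E_N(B)=\sum_lF_lBF_l$, where $F_l$ are the
eigenprojections of $N$.
\end{proof}

\section{Main results}\label{S2}

\subsection{Variation of the argument}
Given an integer $m\geq1$, put
$$
\delta:=1/m,\qquad p:=2m,\qquad
t_k:=-1+\bigl(k-\tfrac12\bigr)\delta\quad(0\leq k\leq p+1).
$$
Thus $t_0<-1$, $t_{p+1}>1$ and $mt_k\in\Z+\frac12$. A \emph{chain} for
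an operator $A$ consists of unitaries $U_0=I$, $U_1,\dots,U_p$,
$U_{p+1}=-I$ and self-adjoint operators $\Theta_0,\dots,\Theta_p$ such
that
\begin{align}
&A-t_kI=U_k\,|A-t_kI| &&(1\leq k\leq p),\label{polar}\\
&e^{i\Theta_k}=U_k^*U_{k+1},\quad\|\Theta_k\|\leq\pi
&&(0\leq k\leq p).\label{log}
\end{align}

\begin{lemma}\label{lem:line}
Let $A=X+iY$ be a normal operator on a Hilbert space $H$, with $X,Y$
self-adjoint and $\|X\|\leq1$. For any chain for $A$, the self-adjoint
operator
$$
\Sigma:=\frac1\pi\,(\Theta_0+\dots+\Theta_p)
$$
coincides with $\sgn Y$ on $(\ker Y)^\perp$ and satisfies $\Sigma^2=I$
and $\|[\Sigma,X]\|\leq\delta$.
\end{lemma}

\begin{proof}
The subspaces $H_k:=\ker(A-t_kI)$, $1\leq k\leq p$, are mutually
orthogonal and reduce $A$. By \eqref{polar}, $U_k$ acts on $H_k^\perp$
as the function $(z-t_k)/|z-t_k|$ of $A$. It maps $H_k^\perp$ onto
itself, and therefore $H_k$ onto itself. Thus on $H_l$ the operators
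$A$ and $U_k$ with $k\neq l$ are scalars, while on the orthogonal
complement of all the $H_l$ every $U_k$ is a function of $A$. By the
spectral theorem we may assume that $H=L^2(\Omega)$ and that $A$ and
$U_k$ are the multiplications by functions $a$ and $u_k$, where
$|\re a|\leq1$, $|u_k|=1$, $u_0=1$, $u_{p+1}=-1$ and
$$
a-t_k=u_k\,|a-t_k|\qquad(1\leq k\leq p).
$$

At a point where $\pm\im a>0$ we have $\pm\im u_k>0$ for all
$1\leq k\leq p$. At a point where $a$ is real, the sequence
$u_0,\dots,u_{p+1}$ has the form $1,\dots,1,u,-1,\dots,-1$ with
$|u|=1$. Consequently, $\Omega$ is the disjoint union of the following
sets.
\begin{itemize}
\item The set $\Omega_+$, where some $u_k$ has positive imaginary part.
There all the $u_k$ lie on the closed upper semicircle, and no two
consecutive ones are opposite.
\item The set $\Omega_-$, described in the same way with the lower
semicircle.
\item The sets $\Omega_k$, $0\leq k\leq p$, where $u_0=\dots=u_k=1$ and
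$u_{k+1}=\dots=u_{p+1}=-1$. There $a$ is real and
$t_k\leq a\leq t_{k+1}$.
\end{itemize}

In particular, $\bar u_ku_{k+1}=-1$ exactly on $\Omega_k$. By
\eqref{log}, $L^2(\Omega_k)$ is then the spectral subspace of
$\Theta_k$ corresponding to $\{-\pi,\pi\}$. On its orthogonal
complement, $\Theta_k$ is the multiplication by the principal argument
$\Arg(\bar u_ku_{k+1})\in(-\pi,\pi)$.

On $\Omega_+$ write $u_k=e^{i\theta_k}$ with $0\leq\theta_k\leq\pi$.
Then $\Arg(\bar u_ku_{k+1})=\theta_{k+1}-\theta_k$, and these
differences add up to $\pi$. Hence $\Sigma=I$ on $L^2(\Omega_+)$ and,
similarly, $\Sigma=-I$ on $L^2(\Omega_-)$. Since $\Omega_\pm$ contains
the set where $\pm\im a>0$, this proves the first assertion.

On $L^2(\Omega_k)$ all the $\Theta_l$ with $l\ne k$ vanish, so
$\Sigma=\Theta_k/\pi$ and $\Sigma^2=I$ there. On the same subspace $X$
is within $\delta/2$ of a scalar, so its commutator with $\Sigma$ has
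norm at most $\delta$. As the subspaces $L^2(\Omega_\pm)$ and
$L^2(\Omega_k)$ reduce both $\Sigma$ and $X$, the lemma follows.
\end{proof}

We now add up these operators over the horizontal lines $\im z=t_j$.

\begin{corollary}\label{cor:grid}
Let $A=X+iY$ be a normal element of a unital $C^*$-algebra, with $X,Y$
self-adjoint and $\|A\|\leq1$. For $j=1,\dots,p$, let $U_{jk}$,
$\Theta_{jk}$ be a chain for $A-it_jI$ in this algebra, and put
\begin{equation}\label{N}
N:=\frac1{2\pi}\sum_{j=1}^p\sum_{k=0}^p\Theta_{jk}.
\end{equation}
Then $\sigma(N)\subset\Z$, $\|N-mY\|\leq\frac12$ and
$\|[N,X]\|\leq\delta/2$.
\end{corollary}

\begin{proof}
Represent the algebra faithfully on a Hilbert space. We have
$N=\frac12\sum_j\Sigma_j$, where $\Sigma_j$ is the operator of Lemma
\ref{lem:line} for $A-it_jI$. With the convention $\sgn0=0$, the sum
$\frac12\sum_{j=1}^p\sgn(y-t_j)$ equals $my$ if
$y\in\{t_1,\dots,t_p\}$, and equals the integer nearest to $my$ for all
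other $y\in[-1,1]$.

The subspaces $\ker(Y-t_jI)$ are mutually orthogonal and reduce $X$ and
all the $\Sigma_l$. On the $j$th of them,
$N=mt_jI+\frac12\Sigma_j$ with $mt_j\in\Z+\frac12$. On the orthogonal
complement of their sum, $N$ is the nearest integer function of $mY$
and so commutes with $X$. The three assertions hold on each of these
pieces by Lemma \ref{lem:line}.
\end{proof}

\subsection{The main theorem}
The following is \cite[Theorem 2.12]{FS}, with the last sentence added.

\begin{theorem}\label{thm:main}
There exists a nonincreasing function $h:(0,\infty)\to[0,\infty)$,
equal to zero on $[1,\infty)$, with the following property. Let $L$ be
a unital $C^*$-algebra of real rank zero, let $A\in L$ satisfy
{\bf(C)} and $\|A\|\leq1$, and let $\eps>0$. Then there are a normal
operator $T\in L$ and a self-adjoint operator $S\in M_{[A^*,A]}$ such
that
\begin{equation}\label{main}
\|T\|\leq\|A\|\qquad\text{and}\qquad\|A-T-h(\eps)S\|\leq\eps .
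\end{equation}
Moreover, $T$ can be chosen so that $\im T$ has finite spectrum.
\end{theorem}

\begin{proof}
It suffices to show that for each $\eps>0$ some integer $n\geq0$ can
serve as $h(\eps)$ for all $L$ and $A$. The least such integer is then
a nonincreasing function of $\eps$, and it is zero for $\eps\geq1$
(take $T=S=0$).

Suppose that for some $\eps$ there is no such integer. For each
$n\geq1$, choose an algebra $L_n$ and an operator $A_n\in L_n$ which
satisfy the hypotheses, but for which the conclusion fails with $n$ in
place of $h(\eps)$. Fix $m$ so large that $4\delta\leq\eps$.

Let $\LC$ be the $C^*$-algebra of bounded sequences $\bB=(B_n)$ with
$B_n\in L_n$. Write $\bA=(A_n)=\bX+i\bY$ with $\bX,\bY$ self-adjoint,
and put $\bK:=[\bA^*,\bA]$. Let $q$ be the quotient map of $\LC$ by the
closed two-sided ideal generated by $\bK$ and the null sequences (the
quotient is allowed to be zero). Then $A=X+iY:=q(\bA)$ is a normal
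contraction.

\smallskip
\emph{Step 1: chains in the quotient.}
Let $1\leq j,k\leq p$ and $\lambda:=t_k+it_j$. By {\bf(C)}, there are
$B_n\in\GL_0(L_n)$ with $\|B_n-(A_n-\lambda I)\|\to0$. Put
$\bU_{jk}:=(B_n|B_n|^{-1})$. Applying $q$ to the equality
$\bB=\bU_{jk}|\bB|$, we get
$$
A-\lambda I=q(\bU_{jk})\,|A-\lambda I| .
$$
Put also $\bU_{j0}:=I$ and $\bU_{j,p+1}:=-I$. For $0\leq k\leq p$, the
$n$th entry of $\bU_{jk}^*\bU_{j,k+1}$ lies in $\UU_0(L_n)$. By Lemma
\ref{lem:log}, this sequence differs by a null sequence from
$e^{i\bTh_{jk}}$, where $\bTh_{jk}$ is self-adjoint and
$\|\bTh_{jk}\|\leq\pi$. Thus $q(\bU_{jk})$, $q(\bTh_{jk})$ is a chain
for $A-it_jI$. Let $N\in q(\LC)$ be the operator given by Corollary
\ref{cor:grid}.

\smallskip
\emph{Step 2: lifting $N$.}
The operator $N-mY$ has a self-adjoint preimage $\bD$ with
$\|\bD\|\leq\frac12$: take any self-adjoint preimage and apply to it
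the function $\max\{-\frac12,\min\{t,\frac12\}\}$. Use Lemma
\ref{lem:round} to find $Z_n$ within $1/(2n)$ of $mY_n+D_n$, together
with the corresponding $N_n$. Then
$$
q(\bZ)=N,\qquad\|\bZ-m\bY\|\leq1,\qquad
\sigma(N_n)\subset\Z,\qquad|\bZ-\bN|=d(\bZ).
$$
Since $q(d(\bZ))=d(N)=0$ and $\|d(\bZ)\|\leq\frac12$, it follows that
\begin{equation}\label{lift}
q(\bN)=N\qquad\text{and}\qquad\|\bY-\delta\bN\|\leq\tfrac32\delta .
\end{equation}

\smallskip
\emph{Step 3: the operators $S$ and $T$.}
Let $\bX':=E_{\bN}(\bX)$. By Lemma \ref{lem:average} and Corollary
\ref{cor:grid},
$$
\|q(\bX-\bX')\|=\|X-E_N(X)\|\leq\tfrac\pi4\,\delta<\delta .
$$
So $\bX-\bX'$ is at distance less than $\delta$ from the sum of a null
sequence and a finite sum $\sum_l\bB_l\bK\bC_l$ with
$\bB_l,\bC_l\in\LC$. The $n$th entry of the finite sum belongs to
$nM_{K_n}$ as soon as $n\geq\sum_l\|\bB_l\|\,\|\bC_l\|$. Fixing a large
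enough $n$ and taking real parts, we obtain a self-adjoint
$S\in M_{K_n}$ with
\begin{equation}\label{S}
\|X_n-X'_n-nS\|\leq\delta .
\end{equation}

By Lemma \ref{lem:average}, the operator
$T':=X'_n+i\delta N_n=E_{N_n}(X_n+i\delta N_n)$ is normal. Since
$E_{N_n}$ is a contraction, \eqref{lift} gives
$\|T'\|\leq\|A_n\|+\frac32\delta$. Multiplying $T'$ by
$\|A_n\|/(\|A_n\|+\frac32\delta)$, we get a normal operator $T$ such
that $\|T\|\leq\|A_n\|$, $\|T'-T\|\leq\frac32\delta$ and $\im T$ has
finite spectrum. By \eqref{lift} and \eqref{S},
$$
\|A_n-T-nS\|\leq\|X_n-X'_n-nS\|+\|Y_n-\delta N_n\|+\|T'-T\|
\leq4\delta\leq\eps .
$$
This contradicts the choice of $A_n$.
\end{proof}

\section{Applications}\label{S3}

The applications in \cite[Section 3]{FS} need not be repeated here. We
record two by-products of the present proof.

\subsection{Matrices}
Every square matrix has chains, since it has a unitary polar factor and
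every unitary matrix has a logarithm of norm at most $\pi$. Formula
\eqref{N} therefore gives explicit approximants in Theorem
\ref{thm:lin}.

\begin{corollary}
For every $m\geq1$ there is $\eta>0$ with the following property. Let
$A=X+iY$ be a square matrix of any size, with $X,Y$ Hermitian,
$\|A\|\leq1$ and $\|[A^*,A]\|\leq\eta$. Choose arbitrary chains for the
matrices $A-it_jI$, and let $N'$ be obtained from \eqref{N} by rounding
its eigenvalues to nearest integers. Then the commuting Hermitian
matrices $E_{N'}(X)$ and $\delta N'$ lie within $\delta$ of $X$ and $Y$
respectively.
\end{corollary}

\begin{proof}
Otherwise, take counterexamples with $\eta=1/n$ and pass to bounded
sequences modulo null sequences. Corollary \ref{cor:grid} applies in
this quotient and, as in Step 2, the rounding does not change the image
of \eqref{N}. The upper limits of the two distances are then at most
$\pi\delta/4$ and $\delta/2$, a contradiction.
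\end{proof}

\subsection{Normal operators}
The approximation result \cite[Theorem 3.2]{FR2},
\cite[Corollary 2.5]{FS}, on which the original proof rests, now
appears as a consequence.

\begin{corollary}
In a unital $C^*$-algebra $L$ of real rank zero, every normal operator
satisfying {\bf(C)} is a limit of normal operators with finite spectra.
\end{corollary}

\begin{proof}
After scaling, Theorem \ref{thm:main} applies with $S=0$. So it is
enough to approximate a normal $T$ such that $\im T$ has finite
spectrum. The eigenprojections $F_l$ of $\im T$ lie in $L$ and commute
with $\re T$. By \cite{BP}, the corners $F_lLF_l$ have real rank zero,
and in an algebra of real rank zero every self-adjoint operator is a
limit of self-adjoint operators with finite spectra. Apply this to each
$F_l\re T$.
\end{proof}

\appendix
\section{Remarks and references}\label{A}

\subsection{}
Our raw materials are those of the earlier proofs. Unitary polar
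factors of $A-\lambda I$ are used in \cite{FR1} to open holes in the
spectrum, and Lemma \ref{lem:log} is used in \cite{FS,KS} to cut arcs.
Factoring out the ideal generated by the self-commutator, and obtaining
a uniform $h$ from a direct product, are ideas of \cite{FS}.

The difference is that we construct \eqref{N} from $A$ in one step,
with no intermediate normal operators whose spectra and indices must be
followed. This removes the need for Theorem 2.1 and Appendix A of
\cite{FS}. Since only the bounded sequences $\bU_{jk}$ and $\bTh_{jk}$
are required, we also do not have to show that real rank zero and
{\bf(C)} pass to products and quotients.

\subsection{}
The projection $(I+\Sigma)/2$ in Lemma \ref{lem:line} lies between the
spectral projections of $Y$ for $(0,\infty)$ and $[0,\infty)$, and it
almost commutes with $X$. The reduction of the almost commuting problem
to finding projections of this kind goes back to Davidson \cite{D}; see
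also \cite{He}. Bols \cite{Bo} builds half-space projections for
lattice insulators by opening a gap at $-1$ in a unitary and inverting
the exponential. That construction takes Theorem \ref{thm:lin} as an
input. For numbers, Lemma \ref{lem:line} is the familiar computation of
the variation of the argument as a sum of principal values.

\subsection{}
Like the proof in \cite{FS}, ours is by contradiction and gives no
bound for $h$. In particular, it does not recover the estimate
$C\|[A^*,A]\|^{1/2}$ of \cite{KS} for the distance to the normal
operators.

\end{document}
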